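\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\proof}{{\bf \noindent Proof.\ }}
\newcommand{\pfend}{\hfill$\square$\bigbreak}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\an}{\operatorname{an}}
\newcommand{\tpm}{[t^{\pm1}]}
\newcommand{\form}[1]{\langle #1\rangle}

\begin{document}

\title{Seifert forms and four-ball genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine Taylor's invariant, the best lower bound for the four-ball genus
of a knot that can be obtained from a Seifert matrix. It is given by a formula
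in signatures and discriminants, except in one case, which is settled by
conditions at finitely many primes. The main step is a Hasse principle for the
isotropy of Hermitian forms over $\qq(t)$.
\end{abstract}

\section{Introduction}
\label{intro}

Let $K$ be a knot in the three-sphere and $V$ an $n\times n$ Seifert matrix for
$K$. Write $z(V)$ for the largest rank of a sublattice of $\zz^n$ on which the
pairing $x^TVy$ vanishes identically, and put $m(K)=n/2-z(V)$. Taylor \cite{t}
proved that the four-ball genus satisfies
\begin{equation}
\label{eqn:taylor}
g^*(K)\ge m(K),
\end{equation}
and that equality holds for some knot with Seifert matrix $V$. Thus $m(K)$ is
the strongest bound that the Seifert form can give, and it is the standard
against which other methods are measured. For instance, Owens and Strle
\cite{os} used correction terms of double branched covers to find two-bridge
and Montesinos knots with $m=1$ and $g^*>1$.

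The definition does not say how to compute $m(K)$, since it asks whether
certain subvarieties of Grassmannians have rational points. Its value has been
found in examples \cite{os,lm}, but we know of no earlier algorithm. In this
paper we determine it for all knots. We define an even integer $\ell(K)$ in
terms of signatures and discriminants of forms over number fields, and prove
(Theorem \ref{thm:main}) that
\begin{equation}
\label{eqn:formula}
m(K)=\tfrac12\,\ell(K)\qquad\mbox{whenever }\ell(K)\ne2.
\end{equation}
If $\ell(K)=2$ then $m(K)$ is $1$ or $2$. The second value occurs exactly when
there is an obstruction modulo a power of a prime, and only an explicit finite
set of primes need be tested. In particular $m(K)$ is computable. The same
result holds for Seifert matrices of links with nonzero Alexander polynomial.

The closest earlier work is due to Livingston \cite{liv}. He bounded $2g^*(K)$
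below by the least rank of a representative of the class $w(K)$ of $K$ in the
Witt group of Hermitian forms over $\qq(t)$. He bounded that rank in turn by a
number $r(K)$, which combines the values and the jumps of the Tristram-Levine
signature function, and he showed that this second bound is exact for $4w(K)$.
(See \cite{y} for a recent application.) Multiplication by four kills the
torsion in the Witt group, so this leaves open how much the torsion contributes
to the genus. Our formula shows that
$$\tfrac12\,r(K)\le m(K)\le\max\left\{\tfrac12\,r(K)+1,\ 2\right\}.$$
For example, every knot of finite order in the algebraic concordance group has
the Seifert matrix of a knot of four-ball genus at most two. The term $+1$ is
needed: we use it to find the four-ball genus of a family of alternating knots
for which it is arbitrarily large and exceeds $r/2$.

The proof has two parts. We show that $2m(K)$ equals the least rank of a
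representative of $w(K)$, by adapting the theorem of Amer \cite{a} and Brumer
\cite{br} on pairs of quadratic forms. We then compute that rank from a Hasse
principle (Theorem \ref{thm:hasse}): a Hermitian form over $\qq(t)$ of
dimension other than four is isotropic if it is so over the completion at each
closed point of the line. In dimension four one must also test it over the
fields $\qq_p(t)$.

Over $p$-adic function fields, isotropy in large dimensions was established by
Parimala and Suresh \cite{ps} and by Leep \cite{leep}, and we use their result.
For function fields over totally imaginary number fields there are related
bounds in \cite{lps,su}, the first of them conditional; they do not cover the
formally real field that arises here. Our strategy is to control the new
singular points of a form through congruences at the old ones. This idea goes
back to Pourchet \cite{p} and Salberger \cite{sa}; see also \cite{cs}.

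\section{Hermitian forms over $\qq(t)$}
\label{sec:forms}

For a field $k$ of characteristic zero, give $k(t)$ the involution
$\bar t=t^{-1}$, and put
$$s=t+t^{-1},\qquad \delta=s^2-4 .$$
The fixed field is $k(s)$. We have $k(t)=k(s)(\sqrt\delta)$ and
$k\tpm=k[s]\oplus k[s]\,t$. A {\em norm} is an element of the form
$\lambda\bar\lambda$.

Hermitian forms are linear in the first variable and, unless we say otherwise,
nondegenerate. The {\em trace form} of $h$ is the quadratic form $q(x)=h(x,x)$
over $k(s)$. If $h=\form{a_1,\ldots,a_n}$ then
$q=\form{1,-\delta}\otimes\form{a_1,\ldots,a_n}$. We write $\an(h)$ for the
dimension of the anisotropic part of $h$; the anisotropic part of $q$ has
dimension $2\an(h)$. Recall that a binary Hermitian form over any quadratic
extension is hyperbolic if and only if minus its determinant is a norm. Our
reference for quadratic forms is \cite{lam}.

Now let $h$ be a Hermitian form over $\qq(t)$. For a prime $p$ let $\an_p(h)$
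be the dimension of the anisotropic part of $h$ over $\qq_p(t)$. For a monic
irreducible $\pi\in\qq[s]$ let $F_\pi$ be the completion of $\qq(s)$ at $\pi$,
and let $2\ell_\pi(h)$ be the dimension of the anisotropic part of $q$ over
$F_\pi$. Define
$$\ell(h)=\max_\pi\,\ell_\pi(h).$$
All of these numbers depend only on the Witt class of $h$.

To make $\ell_\pi$ explicit, let $k_\pi=\qq[s]/(\pi)$ and let $\beta\in k_\pi$
be the class of $s$. Call $\pi$ {\em ramified} if $\beta=\pm2$, {\em split} if
$\delta(\beta)$ is a nonzero square in $k_\pi$, and {\em inert} otherwise. The
polynomials $2\pm s=(1\pm t)(1\pm t^{-1})$ are norms. A split $\pi$ is a
rational multiple of a norm, because $\qq\tpm$ is a principal ideal domain. So
$h$ has a diagonalisation $\form{a_1,\ldots,a_n}$ in which each $a_i$ is a
squarefree polynomial in $\qq[s]$ with only inert factors. We call this a
{\em reduced} diagonalisation. For inert $\pi$ we then have two Hermitian forms
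over the field $k_\pi(\sqrt{\delta(\beta)})$,
$$h^0_\pi=\form{\,a_i(\beta):\pi\nmid a_i\,},\qquad
h^1_\pi=\form{\,(a_i/\pi)(\beta):\pi\mid a_i\,}.$$
Springer's theorem on complete discretely valued fields
\cite[Chapter VI]{lam} gives
\begin{equation}
\label{eqn:local}
\ell_\pi(h)=\begin{cases}
\an(h^0_\pi)+\an(h^1_\pi)&\mbox{if $\pi$ is inert,}\\
\an\form{a_1(\beta),\ldots,a_n(\beta)}&\mbox{if $\pi$ is ramified,}\\
0&\mbox{if $\pi$ is split,}
\end{cases}
\end{equation}
where the middle line refers to a quadratic form over $\qq$. Note that
$\ell(h)\equiv n\pmod 2$.

Let $\psi$ be $h^0_\pi$ or $h^1_\pi$. It has a signature at each real root of
$\pi$ in $(-2,2)$. Let $M(\psi)$ be the largest absolute value of these
signatures, or $0$ if there is no such root. By the Hasse-Minkowski theorem an
anisotropic Hermitian form of dimension at least three over a number field is
definite at some real place. Therefore
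\begin{equation}
\label{eqn:numberfield}
\an(\psi)=\begin{cases}
M(\psi)&\mbox{if $M(\psi)>0$,}\\
1&\mbox{if $M(\psi)=0$ and $\dim\psi$ is odd,}\\
0\mbox{ or }2&\mbox{if $M(\psi)=0$ and $\dim\psi=2j$.}
\end{cases}
\end{equation}
In the last case the value is $0$ exactly when $(-1)^j\det\psi$ is a norm.

\begin{lemma}
\label{lemma:small}
{\rm(a)} Let $h$ be a Hermitian form over $k(t)$. If the second residue form of
$q$ is hyperbolic at every irreducible $\pi\in k[s]$, then $h$ is hyperbolic.

{\rm(b)} Let $h$ be a Hermitian form over $\qq(t)$ of dimension at most three.
If $q$ is isotropic over every $F_\pi$, then $h$ is isotropic.
\end{lemma}

\proof
(a) By Milnor's exact sequence \cite[Theorem IX.3.1]{lam}, $q$ is Witt
equivalent to a form defined over $k$. Over $k(\!(1/s)\!)$ the element $\delta$
is a square, so $q$ is hyperbolic there. Hence the form over $k$ is hyperbolic.

(b) If $\dim h\le2$ put $h'=h$. If $h=\form{a_1,a_2,a_3}$ put
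$h'=\form{a_1,a_2,a_3,a_1a_2a_3}$. The trace form $q'$ of $h'$ is similar to a
Pfister form. It is isotropic over each $F_\pi$, and therefore hyperbolic
there. By (a) it is hyperbolic over $\qq(s)$. Since $q$ is a subform of $q'$ of
more than half its dimension, $q$ is isotropic.
\pfend

We will also use a general position argument. Let $C$ be an affine curve over
$k$ and $Z$ a closed subset of $\aff^j\times C$. Suppose that the geometric
fibres of $Z$ over $C$ all have codimension at least one in $\aff^j$, and that
all but finitely many have codimension at least two. Then $\dim Z<j$, so some
point of $k^j$ lies in none of the fibres. If $k=\qq$ it may be taken
arbitrarily close to the origin.

\begin{theorem}
\label{thm:hasse}
Let $h$ be a Hermitian form of dimension $n$ over $\qq(t)$ whose trace form is
isotropic over $F_\pi$ for every $\pi$. If $n=4$, assume also that $h$ is
isotropic over $\qq_p(t)$ for every prime $p$. Then $h$ is isotropic.
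\end{theorem}

\begin{remark}
The extra hypothesis for $n=4$ cannot be dropped; see Subsection
\ref{subsec:exceptional}.
\end{remark}

\proof
By Lemma \ref{lemma:small} we may take $n\ge4$. Every quadratic form of
dimension greater than eight over $\qq_p(s)$ is isotropic (\cite{leep}; for odd
$p$ see also \cite{ps}). So in all cases $h$ is isotropic over every
$\qq_p(t)$. We will construct three vectors $w_1,w_2,x$ to whose span Lemma
\ref{lemma:small}(b) applies.

\step{Step 1: normalisation.}
Choose a reduced diagonalisation. For each inert $\pi$ one of $h^0_\pi$,
$h^1_\pi$ is isotropic, and $h^1_\pi$ has dimension zero for almost all $\pi$.
Multiplying $h$ by $\pi$ and removing square factors exchanges these two forms,
and only rescales the forms at the other points. We may therefore assume that
{\em $h^0_\pi$ is isotropic for every inert $\pi$}.

Write $h(x,y)=x^TA\bar y$, where $A={\rm diag}(a_1,\ldots,a_n)$. Then:
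\begin{itemize}
\item[(i)] $A(\beta)$ has rank at least two for every $\beta\in\overline\qq$;
\item[(ii)] $A(\pm2)$ is nonsingular and is isotropic over $\qq$;
\item[(iii)] $A(\beta)$ has entries of both signs for every $\beta\in[-2,2]$.
\end{itemize}
The first two statements are immediate. If $\beta\in(-2,2)$ is algebraic then
$\delta(\beta)<0$, so its minimal polynomial $\pi$ is inert, and (iii) follows
from the isotropy of $h^0_\pi$. If $\beta$ is transcendental, the signs are
those at a nearby rational number.

\step{Step 2: the first two vectors.}
For $w_1,w_2\in\qq[s]^n$ define polynomials in $\qq[s]$ by
$$q_1=q(w_1),\quad q_2=q(w_2),\quad g=h(w_1,w_2),\quad d=q_1q_2-g^2 .$$
We claim that $w_1,w_2$ can be chosen so that
\begin{itemize}
\item[(W1)] $q_1>0>q_2$, and hence $d<0$, on $[-2,2]$;
\item[(W2)] $-d(2)$ and $-d(-2)$ are squares in $\qq$;
\item[(W3)] $Aw_1$ and $Aw_2$ are linearly independent at every
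$\beta\in\overline\qq$;
\item[(W4)] $q_1$ and $d$ are coprime in $\qq[s]$.
\end{itemize}

Let $v_\pm(s)$ be the vector with entries $\max\{\pm a_i(s),0\}$. It is
continuous on $[-2,2]$, and (iii) gives $v_+^TAv_+>0>v_-^TAv_-$. At each
endpoint the real plane spanned by $v_+$ and $v_-$ has a basis of isotropic
vectors. By (ii), the rational isotropic vectors of $A(\pm2)$ are dense among
the real ones. So at each endpoint there are rational vectors, arbitrarily
close to $v_+$ and $v_-$, which span a plane that is isotropic over $\qq$.
Approximate $v_+$ and $v_-$ uniformly by vectors $w_1,w_2\in\qq[s]^n$ taking
these values at the endpoints. This achieves (W1) and (W2), and both persist
when we replace $w_i$ by $w_i+\delta c_i$ with $c_i\in\qq^n$ small.

For $\beta\ne\pm2$, the set of $c_1$ for which $Aw_1$ vanishes at $\beta$ has
codimension at least two, by (i). For $\beta=\pm2$ it is empty. By general
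position we may choose $c_1$ so that $Aw_1$ vanishes nowhere. Next, the set of
$c_2$ for which (W3) fails at $\beta$ is empty for $\beta=\pm2$, and otherwise
has codimension ${\rm rank}\,A(\beta)-1$. This is always positive, and is $n-1$
for almost all $\beta$. At each of the finitely many roots of $q_1$, none of
which is $\pm2$, the condition $g=0$ has codimension one. A general small $c_2$
therefore gives (W3), and makes $g$ coprime to $q_1$, which gives (W4).

By (W3) there is $y\in\qq[s]^n$ with $h(y,w_1)=0$ and $h(y,w_2)=1$. Put
$w_0=q_1w_2-gw_1$. Then
\begin{equation}
\label{eqn:w0}
q(w_0)=q_1d,\qquad h(y,w_0)=q_1 .
\end{equation}

\step{Step 3: $p$-adic vectors.}
Fix a prime $p$ and let $\Lambda=\qq_p\tpm$. We claim that there are
$x_p\in\Lambda^n$ and $u_p\in\Lambda w_1+\Lambda w_2$ with
\begin{equation}
\label{eqn:xp}
q(x_p)=0,\qquad h(x_p,u_p)=1 .
\end{equation}

We first find a hyperbolic pair in $\Lambda^n$. Let $\pi'\in\qq_p[s]$ be an
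irreducible factor of $a_1\cdots a_n$. It divides an inert $\pi\in\qq[s]$.
Since $h^0_\pi$ is isotropic, there are $v,v'\in\qq\tpm^n$ with $q(v)\equiv0$
and $h(v,v')\equiv1$ modulo $\pi$. By Hensel's lemma $v$ lifts to a zero of $q$
over the $\pi'$-adic completion of $\qq_p[s]$. A nonsingular quadric with a
rational point satisfies weak approximation, and so does the punctured cone
over it. As $q$ is isotropic over $\qq_p(s)$, it has a zero $e'\in\qq_p(t)^n$
which, for each such $\pi'$, is integral at $\pi'$ and congruent to the
corresponding $v$.

Write $e'=\lambda e$, where $\lambda\in\qq_p(t)$ and $e\in\Lambda^n$ is
primitive. The ideal $h(e,\Lambda^n)$ lies in no prime above any $\pi'$,
because at such a prime $\lambda$ is integral and $\lambda h(e,v')$ is a unit.
It lies in no other prime, because there $A$ is invertible. So $h(e,f')=1$ for
some $f'\in\Lambda^n$. Putting $f=f'-\frac12q(f')e$, we have
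$$q(e)=q(f)=0,\qquad h(e,f)=1 .$$

Let $e_1,\ldots,e_{n-2}$ be a basis for the orthogonal complement of $e$ and
$f$ in $\Lambda^n$. For $(c_0,\ldots,c_{n-2})\in\qq_p^{n-1}$ put
$c=\sum_{i\ge1}c_ie_i$ and
$$v=e+c+\left(c_0(t-t^{-1})-\tfrac12q(c)\right)f .$$
Then $q(v)=0$. Consider the parameters $c_i$ for which $h(v,w_1)$ and
$h(v,w_2)$ both vanish at a given $t=\tau\in\overline\qq_p^{\,\times}$. By (W3)
this says that $v(\tau)$ lies in a certain linear subspace of codimension two.

If $\tau\ne\pm1$, the map $(c_i)\mapsto v(\tau)$ is an isomorphism onto an
affine hyperplane which misses the origin. So the set of such parameters is
empty or has codimension two. If $\tau=\pm1$, then $q(c)(\tau)$ is a
nondegenerate quadratic form in $c_1,\ldots,c_{n-2}$, by (ii). So the vectors
$v(\tau)$ span the whole space, and the set has positive codimension. By
general position there is a choice $x_p=v$ for which $h(x_p,w_1)$ and
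$h(x_p,w_2)$ have no common zero. They then generate $\Lambda$, which proves
(\ref{eqn:xp}).

\step{Step 4: the third vector.}
Choose an even integer $N$ such that, with $R=\zz[1/N][s]$, the following hold:
the entries of $A,w_1,w_2,y$ lie in $R$; the numbers $d(\pm2)$ are units of
$R$; and $q_1,d$ generate the unit ideal of $R$. We seek $x\in\zz[1/N]\tpm^n$
with two properties.
\begin{itemize}
\item[(X1)] For each prime $p\mid N$, the polynomial
$$D_p=h(x,u_p)\overline{h(x,u_p)}-q(x)q(u_p)$$
lies in $1+4p\,\zz_p[s]$.
\item[(X2)] If $h(x,w_0)=b_0+b_1t$ with $b_0,b_1\in R$, then no maximal ideal
of $R$ contains all of $d,b_0,b_1$.
\end{itemize}

Measure a Laurent polynomial over $\qq_p$ by the largest absolute value of its
coefficients. By (\ref{eqn:xp}), the condition on $D_p$ holds in a
neighbourhood of $x_p$. Since $\zz[1/N]$ is dense in $\prod_{p\mid N}\qq_p$,
some $x_0$ satisfies (X1). For $j$ sufficiently large, so does
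$$x=x_0+N^j(\lambda_0+\lambda_1t)\,y\qquad
\mbox{for all }\lambda_0,\lambda_1\in\zz[s].$$
By (\ref{eqn:w0}), this modification adds $N^jq_1\lambda_i$ to $b_i$.

By (W4) we can choose $\lambda_0\in\zz$ so that $b_0$ is coprime to $d$ in
$\qq[s]$. The ideal $(d,b_0)$ of $R$ then contains a nonzero integer. Also $d$
is nonzero modulo every prime not dividing $N$, since $d(2)$ is a unit. So only
finitely many maximal ideals contain $d$ and $b_0$, and $N^jq_1$ lies in none
of them. By the Chinese remainder theorem we can choose $\lambda_1$ so that
$b_1$ lies in none of them. This gives (X2).

\step{Step 5: the span is isotropic.}
Consider the possibly degenerate quadratic form
$$\varphi(\lambda_1,\lambda_2,\lambda_3)=q(\lambda_1w_1+\lambda_2w_2+\lambda_3x),
\qquad\lambda_i\in\qq\tpm,$$
in six variables over $\qq[s]$. We claim that for every $\pi$ its reduction
over $k=k_\pi$ contains a hyperbolic plane. For ramified $\pi$ this is (W2).
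For the other $\pi$ it is enough, by the Hasse-Minkowski theorem, to check the
claim over each completion $k_\nu$. As before, $\beta\in k$ is the class of
$s$.

Suppose first that $\delta(\beta)$ is a square in $k_\nu$. The reduction of
$\varphi$ is nonzero by (W4), and its nondegenerate part is divisible by
$\form{1,-\delta(\beta)}$. So the claim holds. This covers the complex places
and the real places with $|\beta|_\nu>2$. It also covers the finite places with
$|\beta|_\nu>1$, where the two roots of $t^2-\beta t+1$ have different absolute
values and so lie in $k_\nu$.

At the remaining places it suffices to find two vectors in the span whose Gram
determinant at $\beta$ is minus a nonzero norm from
$k_\nu(\sqrt{\delta(\beta)})$. If $\nu$ is real, then $w_1,w_2$ will do, by
(W1). So let $\nu$ lie over a prime $p$, with $\beta$ integral at $\nu$.

If $p\mid N$, then $x,u_p$ have Gram determinant $-D_p(\beta)$, and
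$D_p(\beta)$ is a nonzero square by (X1).

If $p\nmid N$, then $p$ is odd and all elements of $R$ take integral values at
$\beta$. Let $\mathfrak m$ be the maximal ideal of $R$ consisting of those
whose value is not a unit. If $\delta\in\mathfrak m$, then $\beta\equiv\pm2$,
so $-d(\beta)$ is congruent to the square unit $-d(\pm2)$. It is therefore a
square, and we use $w_1,w_2$. If $\delta\notin\mathfrak m$, the quadratic
extension is unramified and every unit is a norm. When $d\notin\mathfrak m$ we
use $w_1,w_2$ again. When $d\in\mathfrak m$ we have $q(w_0)\in\mathfrak m$ by
(\ref{eqn:w0}), while $h(x,w_0)$ gives a unit of the quadratic extension by
(X2). So $x,w_0$ have unit Gram determinant. This proves the claim.

By Hensel's lemma $\varphi$ contains a hyperbolic plane over every $F_\pi$. Let
$U$ be the span of $w_1,w_2,x$ over $\qq(t)$, divided by its radical. Its trace
form is the nondegenerate part of $\varphi$, so $U$ is isotropic by Lemma
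\ref{lemma:small}(b). Hence $h$ is isotropic.
\pfend

\begin{theorem}
\label{thm:rank}
Let $h$ be a Hermitian form over $\qq(t)$. Then $\an(h)=\ell(h)$, unless
$\ell(h)=2$ and $\an_p(h)=4$ for some prime $p$, in which case $\an(h)=4$.
\end{theorem}

\proof
We may assume that $h$ is anisotropic, of dimension $n$. Clearly $n\ge\ell(h)$
and $n\ge\an_p(h)$ for all $p$. Suppose that $n>\ell(h)$. Then $q$ is isotropic
over every $F_\pi$. By Theorem \ref{thm:hasse} we must have $n=4$ and
$\an_p(h)=4$ for some $p$. By parity $\ell(h)$ is $0$ or $2$, and Lemma
\ref{lemma:small}(a) excludes $0$.
\pfend

\section{Application to links}
\label{sec:links}

Let $\Sigma$ be a connected Seifert surface for a $\mu$-component oriented link
$L$, with $n\times n$ Seifert matrix $V$. Call a subspace {\em null} if $V$
vanishes identically on it. Taylor's argument gives
\begin{equation}
\label{eqn:link}
2g^*(L)+\mu-1\ge n-2z(V),
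\end{equation}
where $g^*(L)$ is the least genus of a smooth connected oriented surface
$F\subset B^4$ bounded by $L$. Indeed, $\Sigma\cup F$ bounds an oriented
three-manifold in $B^4$. The kernel of the induced map on rational first
homology has dimension $(n+b_1(F))/2$, and it meets $H_1(\Sigma;\qq)$ in a null
subspace of dimension at least $(n-b_1(F))/2$.

We assume from now on that $\det(V-tV^T)\ne0$, as is the case for all knots.
Then
$$H_V=(1-t)V+(1-t^{-1})V^T$$
is a nondegenerate Hermitian form over $\qq(t)$. We write $\ell(V)$, or
$\ell(K)$ for a knot $K$, in place of $\ell(H_V)$.

\subsection{Null subspaces of a Seifert form}
\label{subsec:null}

The next statement, and its proof by reflections, are Hermitian analogues of
those in \cite{a,br}.

\begin{proposition}
\label{prop:pencil}
For any field $k$ of characteristic zero, the largest dimension of a null
subspace of $k^n$ equals the Witt index of $H_V$ over $k(t)$.
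\end{proposition}

\proof
Write $V=S+J$ with $S$ symmetric and $J$ skew-symmetric, and put
$\xi=(t+1)/(t-1)$. Then $k(t)=k(\xi)$, $\bar\xi=-\xi$ and
$H_V=(2-s)(S+\xi J)$. We work with $h(u,v)=u^T(S+\xi J)\bar v$. A subspace of
$k^n$ is null exactly when both $S$ and $J$ vanish on it, and it then spans a
totally isotropic subspace for $h$.

Conversely, let $j$ be the Witt index. Among all families
$v_1,\ldots,v_j\in k[\xi]^n$ spanning a totally isotropic subspace of dimension
$j$, take one for which the sum of the degrees $d_i$ of the $v_i$ is least. Let
$c_i$ be the leading coefficient of $v_i$. The $c_i$ are linearly independent,
since a relation among them would allow us to lower one of the degrees. The top
coefficient of $h(v_i,v_l)=0$ gives $J(c_i,c_l)=0$.

We claim that $S(c_i,c_i)=0$. Write $v_i=c\,\xi^{d_i}+c'\xi^{d_i-1}+\cdots$,
with $c=c_i$, and with $c'=0$ if $d_i=0$. The coefficient of $\xi^{2d_i}$ in
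$h(v_i,v_i)=0$ gives
$$S(c,c)+2J(c',c)=0 .$$
If $h(c,c)=S(c,c)$ is nonzero, apply to the whole family the isometry
$$v\longmapsto v-\frac{2h(v,c)}{S(c,c)}\,c .$$
Since $J(c_l,c)=0$, the polynomial $h(v_l,c)$ has degree at most $d_l$. So no
degree increases. The coefficient of $\xi^{d_i}$ in $h(v_i,c)$ is
$S(c,c)+J(c',c)=\frac12S(c,c)$, so the degree of $v_i$ decreases. This
contradicts minimality and proves the claim.

If $l\ne i$ and $d_i\ge d_l$, replacing $v_i$ by $v_i+\xi^{d_i-d_l}v_l$ gives
another minimal family. So $S(c_i+c_l,c_i+c_l)=0$, and therefore
$S(c_i,c_l)=0$. Thus the $c_i$ span a null subspace of dimension $j$.
\pfend

\begin{theorem}
\label{thm:main}
Let $V$ be an $n\times n$ integer matrix with $\det(V-tV^T)\ne0$. If
$\ell(V)\ne2$ then
$$n-2z(V)=\ell(V).$$
If $\ell(V)=2$ then $n-2z(V)$ is $2$ or $4$. It is $2$ if and only if, for
every prime power $p^j$, the form $V$ vanishes modulo $p^j$ on a free direct
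summand of $(\zz/p^j)^n$ of rank $n/2-1$.
\end{theorem}

\begin{remark}
For knots the first statement is {\rm(\ref{eqn:formula})}. For links with an
even number of components $\ell(V)$ is odd, so the exceptional case does not
arise.
\end{remark}

\proof
By Proposition \ref{prop:pencil} we have $n-2z(V)=\an(H_V)$. For even $n$ the
same proposition shows that $\an_p(H_V)\le2$ if and only if $\qq_p^n$ has a
null subspace of dimension $n/2-1$. By compactness of the Grassmannian over
$\zz_p$, this is equivalent to the stated condition for all powers of $p$. Now
apply Theorem \ref{thm:rank}.
\pfend

Theorem \ref{thm:main} tells us exactly which four-ball genera occur in the
$S$-equivalence class of a knot $K$: they are the integers $g\ge m(K)$. To see
that all of these occur, start from Taylor's knot with $g^*=m(K)$ and
repeatedly add the positive untwisted Whitehead double of the right-handed
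trefoil. This preserves the $S$-equivalence class and raises $g^*$ by at most
one at each step. The genus is unbounded because the added knot has $\tau=1$
\cite{h,osz}.

Borodzik and Friedl \cite{bf} defined an integral refinement of Livingston's
rank $\an(H_V)$. It depends only on the $S$-equivalence class and lies between
$\an(H_V)$ and $2g^*$. Proposition \ref{prop:pencil} and Taylor's realisation
result show that both ranks equal $2m(K)$.

\subsection{Comparison with signature bounds}
\label{subsec:signature}

The Tristram-Levine signature $\sigma_\omega$ is the signature of $H_V$ at
$t=\omega\in S^1$. Let $\hat\sigma$ be the maximum of $|\sigma_\omega|$ over
those $\omega$ at which $H_V$ is nonsingular.

Let $\pi$ be inert, with a root $\omega+\bar\omega\in(-2,2)$. The two one-sided
limits of the signature function at $\omega$ are the sum and the difference of
the signatures of $h^0_\pi$ and $h^1_\pi$ at that root. So $M(h^0_\pi)$ is the
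largest absolute value of the averaged signature at the roots of $\pi$, and
$M(h^1_\pi)$ is the largest absolute value of half the jump. Livingston's bound
is
$$r=\max_{\pi\ {\rm inert}}\left(M(h^0_\pi)+M(h^1_\pi)\right).$$
Taking $\pi$ linear shows that $r\ge\hat\sigma$.

\begin{corollary}
\label{cor:signature}
Let $K$ be a knot.
\begin{itemize}
\item[{\rm(a)}] We have $r(K)\le2m(K)\le\max\{r(K)+2,\,4\}$.
\item[{\rm(b)}] If $K$ has finite order in the algebraic concordance group,
then $m(K)\le2$.
\item[{\rm(c)}] If the rational Alexander module of $K$ is cyclic and
$\hat\sigma(K)\ge4$, then $m(K)=\hat\sigma(K)/2$.
\end{itemize}
\end{corollary}

\proof
By Theorem \ref{thm:main}, $\ell\le2m\le\max\{\ell,4\}$. For ramified $\pi$ we
have $\ell_\pi\le\max\{\hat\sigma,4\}$, because an indefinite rational
quadratic form of dimension at least five is isotropic. For inert $\pi$,
equation (\ref{eqn:numberfield}) shows that $\an(h^i_\pi)=M(h^i_\pi)$ unless
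$M(h^i_\pi)=0$, and that $\an(h^i_\pi)\le2$ in that case. This proves (a). In
(b) the signature function vanishes at all but finitely many points, so $r=0$.

In (c), the matrix $H_V$ has corank at most one modulo each inert $\pi$.
Diagonalising it over the local ring at $\pi$ shows that $\an(h^1_\pi)\le1$. If
$\an(h^1_\pi)=0$ then $\ell_\pi\le\max\{\hat\sigma,2\}$. If $\an(h^1_\pi)=1$
then $h^0_\pi$ has odd dimension, and the signature function jumps by $\pm2$ at
every root of $\pi$ in $(-2,2)$. Hence $M(h^0_\pi)\le\hat\sigma-1$, and
$\ell_\pi\le\hat\sigma$ by (\ref{eqn:numberfield}).
\pfend

Part (c) applies to all two-bridge knots. Suppose that such a knot has
$|\sigma_{-1}|=\hat\sigma\ge4$, and that the test of \cite{os} shows the
signature bound to be strict. Then that conclusion cannot be reached from the
Seifert form by any method.

\section{The algorithm}
\label{sec:algorithm}

Given $V$, the number $n-2z(V)$ is found as follows.

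\begin{itemize}
\item[(1)] Find a reduced diagonalisation $\form{a_1,\ldots,a_n}$ of $H_V$ with
$a_i\in\zz[s]$, and read off $\hat\sigma$ from the signs of the $a_i$ on
$[-2,2]$.

\item[(2)] For each irreducible factor $\pi$ of $\delta a_1\cdots a_n$, compute
$\ell_\pi$ from (\ref{eqn:local}) and (\ref{eqn:numberfield}). This requires
only signatures and Hilbert symbols in number fields.

\item[(3)] The largest of these numbers and $\hat\sigma$ is $\ell(V)$. If it is
not $2$, it is the answer.

\item[(4)] Otherwise, let $B$ be twice the product of the contents of the $a_i$
and the resultants of all pairs of non-associate primitive irreducible factors
of $\delta a_1\cdots a_n$.

\item[(5)] For each prime $p\mid B$, decide whether $\qq_p^n$ has a null
subspace of dimension $n/2-1$. This is possible because the first-order theory
of $\qq_p$ is decidable \cite{ak}. The answer is $2$ if there is one for every
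such $p$, and $4$ if not.
\end{itemize}

Steps (3) and (5) are justified by Theorem \ref{thm:main} and the following
proposition.

\begin{proposition}
\label{prop:finite}
{\rm(a)} The number found in step {\rm(3)} is $\ell(V)$.

{\rm(b)} If $n$ is even and $p\nmid B$, then $\an_p(H_V)\le2$.
\end{proposition}

\proof
(a) Call that number $\ell'$. Since $\ell(V)\ge r\ge\hat\sigma$, we have
$\ell'\le\ell(V)$. Suppose that $\ell_\pi>\ell'$ for some $\pi$. Then $\pi$ is
inert and divides no $a_i$, so $\ell_\pi=\an(h^0_\pi)$ and
$M(h^0_\pi)\le\hat\sigma$. By (\ref{eqn:numberfield}) and parity this forces
$\ell_\pi=2$ and $\ell'=0$. But if $\ell'=0$ then all second residue forms of
the trace form are hyperbolic. So $H_V$ is hyperbolic by Lemma
\ref{lemma:small}(a), a contradiction.

(b) Let $a_0$ be obtained from $(-1)^{n/2}a_1\cdots a_n$ by deleting squares of
primitive irreducible factors, and put $h'=H_V\oplus\form{-1,a_0}$. The product
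of the diagonal entries of $h'$ is $(-1)^{(n+2)/2}$ times a square. It suffices
to show that $h'$ is hyperbolic over $\qq_p(t)$, and for this we use Lemma
\ref{lemma:small}(a) with $k=\qq_p$.

Consider the second residue form at a point $\beta\in\overline\qq_p$. We may
assume that $\beta$ is a root of a primitive irreducible factor $\pi$ of
$\delta a_1\cdots a_n$. We may also assume that $\beta$ is integral, since
otherwise $\delta(\beta)$ is a square in $\qq_p(\beta)$. As $p\nmid B$, the
contents and all the other primitive factors take unit values at $\beta$.

If $\beta=\pm2$, the residue form is a scalar multiple of the quadratic form
whose entries are those of $h'$ evaluated at $\beta$. Otherwise $\pi$ divides
an even number of entries of $h'$, and the residue form is a scalar multiple of
$\form{1,-\delta(\beta)}\otimes\form{c_1,\ldots,c_{2j}}$ for some units $c_i$.
In both cases, up to a scalar, it has unit entries, even dimension and trivial
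signed discriminant. Over a local field of odd residue characteristic such a
form is hyperbolic.
\pfend

\section{Examples}
\label{sec:examples}

The examples below show that the bounds in Corollary \ref{cor:signature}(a) and
(b) are attained, and that the exceptional case of Theorem \ref{thm:main}
occurs. Let $K(a,b)$ be the two-bridge knot that bounds the plumbing of two
unknotted annuli with framings $a$ and $b$. It has Seifert matrix
$V=\left(\begin{smallmatrix}a&1\\0&b\end{smallmatrix}\right)$. With $y=2-s$,
which is a norm, we find
\begin{equation}
\label{eqn:genusone}
H_V\cong\form{a,\ a(aby-1)} .
\end{equation}
The unit circle corresponds to $0\le y\le4$. We write $-K$ for the concordance
inverse of $K$.

\subsection{A knot of finite algebraic order}
\label{subsec:torsion}

Let $K_0=K(2,2)\,\#\,{-K(1,4)}$. Up to reflection its summands are $7_4$ and
$9_2$. Its form is
$$\form{2,\ -1,\ 2(4y-1),\ -(4y-1)},$$
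so its signature function vanishes and it has finite algebraic order. At the
inert point $y=1/4$ the quadratic extension is $\qq(\sqrt{-15})$, and both
$h^0_\pi$ and $h^1_\pi$ are multiples of $\form{2,-1}$. Reducing modulo $3$
shows that $2$ is not a norm from this field. So $\ell_\pi=4$ and
$m(K_0)=g^*(K_0)=2$.

\subsection{Alternating knots of large genus}
\label{subsec:large}

For $j\ge1$ consider the alternating knot
$$K_j=K_0\ \#\ j\,K(1,5)\ \#\ j\,({-K(1,2)}).$$
By (\ref{eqn:genusone}), away from its jumps the signature function is $2j$ for
$1/5<y<1/2$ and zero elsewhere. It follows that $\hat\sigma=r=2j$. At $y=1/4$
the form $h^0_\pi$ now has signature $2j$, while $h^1_\pi$ is the same as for
$K_0$. Hence $\ell_\pi=2j+2$ and $m(K_j)\ge j+1$.

A band move turns $K(a,b)$ into the boundary of either of its two annuli. So
two of these knots are joined by a cobordism of genus one whenever they share a
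parameter. Pair $K(2,2)$ with one copy of $K(1,2)$, pair one copy of $K(1,5)$
with $K(1,4)$, and pair the other copies of $K(1,5)$ and $K(1,2)$ with each
other. This uses $j+1$ cobordisms, and we conclude that
$$g^*(K_j)=m(K_j)=j+1=\tfrac12\,r(K_j)+1 .$$
The classical signature of $K_j$ is zero, and hence so is $\tau(K_j)$
\cite{osz}. For the same reason the test of \cite{os}, which needs a definite
branched cover, could show only that $K_j$ is not slice.

\subsection{The exceptional case}
\label{subsec:exceptional}

Let $K$ be the connected sum of the twist knots $K(1,-i)$ for $i=5,8,14,17$.
With $\Delta_i=1+iy$, its form is
$$h=\form{1,1,1,1,-\Delta_5,-\Delta_8,-\Delta_{14},-\Delta_{17}} .$$
We will show that $\ell(K)=2$ and $m(K)=2$.

The signature function vanishes. The root of each $\Delta_i$ is inert and lies
off the unit circle, and there $h^0_\pi$ and $h^1_\pi$ have odd dimension. So
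$\ell_\pi=2$ at these four points. At $s=2$ the form is hyperbolic. At $s=-2$
it is the rational quadratic form
$$\form{1,1,1,1,-21,-33,-57,-69}.$$
This is hyperbolic over $\mathbb R$, $\qq_2$ and $\qq_3$. At any other prime at
most one entry is not a unit, so the anisotropic part has dimension at most
three, and by parity at most two. By the Hasse-Minkowski theorem and
Proposition \ref{prop:finite}(a) we get $\ell(K)=2$.

Now put $\xi=s-11/5$. Extend the $3$-adic valuation to $\qq_3(s)$ by giving
$\xi$ an irrational value between $1$ and $2$. The residue field is $\ff_3$,
and the values of $3$ and $\xi$ form a basis of the value group. We have
$$\Delta_5=-5\xi,\quad \Delta_{14}=-\tfrac95-14\xi,\quad
\Delta_8=-\tfrac35-8\xi,\quad \Delta_{17}=-\tfrac{12}5-17\xi,$$
and $\delta=(\frac15+\xi)(\frac{21}5+\xi)$. So in the completion, up to squares,
$\Delta_5$ and $\Delta_{14}$ equal $\xi$, while $\Delta_8$, $\Delta_{17}$ and
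$\delta$ equal $3$. Over $\qq_3$ we have $\form{1,1}\cong\form{-1,-1}$. The
trace form of $h$ is therefore Witt equivalent over the completion to
$$\form{1,1}\otimes\form{1,\,3,\,\xi,\,3\xi}.$$
This is anisotropic, because $\form{1,1}$ is anisotropic over $\ff_3$ and the
four coefficients have distinct values modulo twice the value group. Hence
$\an_3(h)=4$, and $m(K)=2$ by Theorem \ref{thm:rank} and Proposition
\ref{prop:pencil}. The anisotropic part of $h$ is a four-dimensional form whose
trace form is isotropic over every $F_\pi$.

\end{document}
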